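\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pg}{\widetilde p_g}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{Variance of the spectrum of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling's variance conjecture is proved for surface singularities whose
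tangent cone is reduced and mildly singular compared with its degree,
with no condition on the terms of higher order. For all triple points it is
proved up to an error of order $\mu^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

An isolated hypersurface singularity $f:(\C^{n+1},0)\to(\C,0)$ with Milnor
number $\mu$ has spectral numbers $-1<\alpha_1\le\dots\le\alpha_\mu<n$,
placed symmetrically around $\frac{n-1}{2}$. Hertling \cite{He} conjectured
that their {\it variance} satisfies
\begin{equation}\label{conj}
V:=\frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac{n-1}{2}\Big)^2
\le\frac{\alpha_\mu-\alpha_1}{12}\ ,
\end{equation}
and he proved equality for quasihomogeneous $f$.

For curves the conjecture is a theorem of M.~Saito \cite{SM} (irreducible case)
and Br\'elivet \cite{Br}. For $n\ge3$ it is false. Counterexamples were found by
Becerra, Katzarkov and Lupercio \cite{BKL1} and by Ma (see \cite{BKL2}).
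The case $n=2$ is posed as an open question in \cite{BKL1} and \cite{BKL2}.
It has been checked in modality at most three \cite{SWZ} and for a class
of Yomdin singularities (\cite{BKL2} Theorem 3.1). In those cases the spectrum
is given by explicit formulas.

From now on $n=2$. Let $d$ be the multiplicity of $f$, let
$\Gamma\subset\P^2$ be the projectivized tangent cone, and let $\mu'$ be the
Milnor number of a generic plane section.

\begin{theorem}\label{T1}
Suppose that $\Gamma$ is reduced, and let $\lambda$ be the log canonical
threshold of $(\P^2,\Gamma)$. Suppose that one of the following holds.

a) $\lambda\ge 4/d$, and $\Gamma$ has no point of multiplicity greater than $3$.

b) $\lambda^4\ge 7/d$.

\noindent
Then \eqref{conj} is true, with equality only if $\Gamma$ is smooth.
\end{theorem}

The terms of $f$ of degree greater than $d$ are arbitrary. If all points of
$\Gamma$ have multiplicity at most $m$, then $\lambda\ge 1/m$. So the theorem
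applies for $m=3$ and $d\ge12$, and for any $m$ and $d\ge 7m^4$.

\begin{theorem}\label{T2}
Suppose that, in suitable coordinates and up to a unit,
$f=x^k+a(y,z)\,x+b(y,z)$. This includes all $f$ of multiplicity at most $3$. Then
\begin{equation}\label{asy}
V-\frac{\alpha_\mu-\alpha_1}{12}\ \le\ \frac{5\mu'}{d\,\mu}\ <\
\frac{5}{\sqrt{d\,\mu}}\ .
\end{equation}
\end{theorem}

Here $a$ and $b$ are subject to no nondegeneracy condition. The case $a=0$,
$k\to\infty$ gives a new proof of \eqref{conj} for all curves.

We do not prove \eqref{conj} for all surface singularities.
Remarks \ref{rem} say where the method stops.

The variance is determined by the monodromy and by the {\it spectral genus}
of Eriksson and Freixas i Montplet \cite{EF1}. The monodromy part is estimated
in chapter 2. For the spectral genus there are two tools.

1) The multiplier ideals of $f$ are compared with the rounded real powers of
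the form $dx\,dy\,dz/f$. A vanishing theorem (chapter 3) and a duality
(chapter 4) reduce the problem to a calculation on the resolution graph
(chapter 5).

2) The colengths of multiplier ideals are bounded by differentiating a power
of the equation in characteristic $p$ (chapter 6).

Both theorems are proved in chapter 7.

\section{Spectral genus and monodromy}

We begin with notations for the whole paper.

1) By finite determinacy we may take $f$ to be a polynomial when convenient.
$B$ is a small neighborhood of $0\in\C^3$, $X=\{f=0\}\subset B$, and $l$ is a
generic linear form. The topological Euler characteristic is written $e(\,\cdot\,)$.

2) $\pi:Y\to B$ is a projective log resolution of $f\cdot l$ and of the maximal ideal
$\mm$, isomorphic outside $0$. Its exceptional divisor is $E=\sum E_i$.
The strict transforms of $X$ and $\{l=0\}$ are $S$ and $H$, and
$E_i^\circ$ is the complement in $E_i$ of $S$ and of the other $E_j$.

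3) $m_i=\ord_{E_i}f$, $u_i=\ord_{E_i}l=\ord_{E_i}\mm$, $M=\sum m_iE_i$,
$U=\sum u_iE_i$, and $K_Y=\sum(a_i-1)E_i$. Note that $m_i\ge du_i$.

4) Following \cite{He}, put
$\gamma=\frac\mu4\big(\frac{\alpha_\mu-\alpha_1}{12}-V\big)$.
So \eqref{conj} means $\gamma\ge0$.

\medskip
For $0\le\nu<1$ the multiplier ideal of $f^\nu$ is $\JJ(f^\nu)=\pi_*\OO(-L_\nu)$ with
$L_\nu=\lfloor\nu M\rfloor-K_Y$, and the higher direct images of $\OO(-L_\nu)$
vanish (\cite{Laz} 9.4.1). Its colength is the number of $i$ with
$\alpha_i+1\le\nu$ \cite{Bu}. So the spectral genus is
\begin{equation}\label{pgt}
\pg:=\sum_{\alpha_i<0}(-\alpha_i)=\int_0^1\dim\OO/\JJ(f^\nu)\,d\nu\ .
\end{equation}
If $\alpha_1<0$, then $c:=\alpha_1+1=\min a_i/m_i$ is the log canonical
threshold of $f$, and $c\ge1/d$.

For $\zeta=e^{2\pi ix}$ with $0\le x\le1$ put $\psi(\zeta)=6x^2-6x+1$. Then
\begin{equation}\label{psi}
-\tfrac12\le\psi\le1\ ,\qquad \sum_{\zeta^m=1}\psi(\zeta)=\frac1m\ .
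\end{equation}
Define $\Lambda=\sum_i e(E_i^\circ)/m_i$. Sums of $\psi$ over monodromy eigenvalues
occur together with the variance also in \cite{EF2} and in \cite{BKL2}
(Proposition 2.3).

\begin{lemma}\label{gam}
$\ 24\gamma=-\alpha_1\mu-24\pg+1-\Lambda$.
\end{lemma}

{\bf Proof:}
The difference $(\alpha-\frac12)^2-\frac16\psi(e^{2\pi i\alpha})-\frac1{12}$
is symmetric about $\frac12$. It is $0$ on $[0,1]$ and $-2\alpha$ on $[-1,0]$.
By A'Campo's formula \cite{A} the characteristic polynomial of the monodromy is
$(t-1)^{-1}\prod(t^{m_i}-1)^{e(E_i^\circ)}$. Hence
$\mu V=4\pg+\frac16(\Lambda-1)+\frac{\mu}{12}$.
Finally $\alpha_\mu-\alpha_1=1-2\alpha_1$. \hfill$\qed$

\medskip
For $\rho\in\Q$ let $I_\rho=\{i\mid u_i/m_i=\rho\}$. This set is empty unless
$0<\rho\le1/d$. Put
\[
N_\rho=\sum_{i\in I_\rho}u_i\,e(E_i^\circ-H)\ ,\qquad
\tau_\rho=\sum_{i\in I_\rho}\frac{e(E_i^\circ-H)}{u_i}\ .
\]
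With $\Lambda'=\sum_i e(E_i^\circ\cap H)/m_i$ we have
\begin{equation}\label{LL}
\Lambda=\Lambda'+\sum_\rho\rho\,\tau_\rho\ .
\end{equation}
By A'Campo's formula and \eqref{psi}, $\Lambda'$ depends only on the monodromy
of $f|_{l=0}$. The next lemma is a numerical form of L\^e's polar
filtration \cite{Le}.

\begin{lemma}\label{polar}
One has $\sum_\rho N_\rho=\mu'$, $\ -\frac12N_\rho\le\tau_\rho\le N_\rho$, and
$\Lambda-1\le\mu'/d$.
\end{lemma}

{\bf Proof:}
$\sum N_\rho$ is the Euler characteristic of $\{l=\varepsilon\}-X$,
which is $1-(1-\mu')$.

Write $\rho=p/q$ in lowest terms and $(u_i,m_i)=g_i(p,q)$ for $i\in I_\rho$.
Choose a prime $\ell$ dividing neither $p$ nor any nonzero number $pm_j-qu_j$,
and $b\ge1$ with $\ell\mid q+bp$. Let $k\ge1$ and $N=k(q+bp)$. Then
$N$ divides $m_j+bu_j$ if and only if $j\in I_\rho$ and $k\mid g_j$.

At its zeros outside $0$ the function $fl^b$ has the local forms $x$, $y^b$, $xy^b$.
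Let $\zeta$ be a root of unity of order $N$. As $N>b$, the $\zeta$-part of the
nearby cycles of $fl^b$ is supported at $0$. It is a shifted perverse sheaf,
so $\zeta$ occurs only in $H^2$ of the Milnor fiber. By A'Campo's formula its
multiplicity there is $\sum_{i\in I_\rho,\,k\mid g_i}e(E_i^\circ-H)$.
So these sums are nonnegative for all $k$. Therefore
$\prod_{i\in I_\rho}(t^{u_i}-1)^{e(E_i^\circ-H)}$ is a polynomial.
Its degree is $N_\rho$, and $\tau_\rho$ is the sum of $\psi$ over its roots.
This gives the second claim.

The same argument applies to the curve singularity $f|_{l=0}$, with $H^1$ in
place of $H^2$, which reverses the sign. A generic line section has Milnor
number $d-1$ and contributes $1/d$. Thus
$\Lambda'\le\frac1d+\frac{d-1}{2d}\le1$. Now use \eqref{LL}. \hfill$\qed$

\section{Rounded powers of a volume form}

In this chapter $W$ is a complex $3$-manifold with a meromorphic $3$-form $\omega$
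and a holomorphic function $z$, such that the zeros and poles of $\omega$ and $z$
together have simple normal crossings. For a prime divisor $D$ put
$A_D=1+\ord_D\omega$. For $0<\theta<1$ and $\kappa\in\R$ define
\[
\LL_W=\LL_W(\theta,\kappa)=
\OO_W\Big(\sum_D\lfloor\theta A_D-\kappa\ord_Dz\rfloor D\Big)\ .
\]

\begin{lemma}\label{split}
Let $\varphi:W'\to W$ be proper, surjective and generically finite, such that the
pulled back data on the manifold $W'$ again have simple normal crossings.

a) $\LL_W$ is a direct summand of $R\varphi_*\LL_{W'}$.

b) If $\varphi$ is the blowing up of a smooth center which has normal crossings
with the given divisors, then $R\varphi_*\LL_{W'}=\LL_W$.
\end{lemma}

{\bf Proof:}
a) The form $\omega$ identifies $\omega_W\otimes\LL_W^{-1}$ with
\[
\LL^*_W=\OO_W\Big(\sum_D\big(\lceil(1-\theta)A_D+\kappa\ord_Dz\rceil-1\big)D\Big)\ .
\]
The sections of $\LL_W$ and of $\LL_W^*$ are the functions $g$ which satisfy
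\[
\ord_Dg+\theta A_D\ge\kappa\ord_Dz\ ,\quad\mbox{respectively}\quad
\ord_Dg+(1-\theta)A_D>-\kappa\ord_Dz
\]
for all $D$. Locally $\omega$ is a unit times
$\prod x_j^{A_j}\,d\log x_1\,d\log x_2\,d\log x_3$. So a divisor $D'\subset W'$
satisfies $A_{D'}\ge\sum A_j\ord_{D'}x_j$. Therefore both kinds of conditions are
preserved by pull back. We get maps $\LL_W\to R\varphi_*\LL_{W'}$ and
$\LL^*_W\to R\varphi_*\LL^*_{W'}$. Grothendieck duality turns the second one into
a map $R\varphi_*\LL_{W'}\to\LL_W$. The composition is an endomorphism of a line
bundle. It is multiplication by $\deg\varphi$ generically, hence everywhere.

b) If the center is $\{x_1=\dots=x_r=0\}$, then the exceptional divisor $D'$ has
$A_{D'}=A_1+\dots+A_r$. So $\LL_{W'}=\varphi^*\LL_W(jD')$, where $j$ is the integral
part of a sum of $r$ fractional parts. Since $0\le j\le r-1$, we have
$R\varphi_*\OO(jD')=\OO$. \hfill$\qed$

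\begin{definition}
A reduced Weierstra{\ss} polynomial $P\in\C\{y,z\}[x]$ is {\it nested} if, for
each real valuation of its splitting field which is trivial on $\C$, there are no two
disjoint discs which both contain at least two roots of $P$.
\end{definition}

\begin{example}\label{tri}
In degree at most $3$ the condition is empty. A reduced trinomial $P=x^k+ax+b$
is nested, too. Indeed, after scaling $x$, the coefficients $a$ and $b$ are integral and
one of them is a unit. A multiple root of the reduction is a zero of
$kP-xP'=(k-1)ax+kb$. So there is at most one. It is not $0$, so it is only a double root.
\end{example}

\begin{theorem}\label{van}
Let $P$ be nested, let $\omega$ be a unit times $dx\,dy\,dz/P$, and let
$q:W\to B$ be a projective log resolution of $z\cdot P$. Then
$(R^2q_*\LL_W(\theta,\kappa))_0=0$.
\end{theorem}

{\bf Proof:}
Write $B=\Delta\times B'$, where $\Delta$ is a disc with coordinate $x$. Let
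$B''\to B'$ be an embedded resolution of the product of $z$ and the discriminant of $P$.
By Lemma \ref{split} a) we may suppose that $q$ factors through
$q':W\to\Delta\times B''$. The fibers of $\Delta\times B''\to B$ have dimension at most $1$.
So it suffices to show $R^iq'_*\LL_W=0$ for $i>0$ at each point above $0$.

By the Abhyankar--Jung theorem there is a local Kummer covering of $B''$, with
coordinates $\xi_1,\xi_2$, on which $P=\prod_j(x-x_j)$ and each $x_i-x_j$ is a
monomial times a unit. Also $z$ and the Jacobian of the map to $B'$ are monomials times
units. By Lemma \ref{split} it suffices to prove the vanishing for one log
resolution $T$ above this covering: by Hironaka's theorem, a sequence of blowing ups of
$T$ as in b) dominates $W$, and then a) applies.

Let $\ord$ denote the order at $\xi=0$. Number the roots such that $\ord(x_1-x_2)$ is
maximal, and take $x-x_1$ as new coordinate $x$. Then $x_j=\epsilon_j\xi^{\,\mathbf n_j}$
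for $j\ge2$, with units $\epsilon_j$. The monomials $\xi^{\,\mathbf n_j}$ are totally ordered by
divisibility. As $P$ is nested, $\ord(x_i-x_j)=\min(\ord x_i,\ord x_j)$.
So $\epsilon_i(0)\ne\epsilon_j(0)$ whenever $i\ne j$ and $\mathbf n_i=\mathbf n_j$.

Let $T$ be a smooth toric modification of the $(x,\xi_1,\xi_2)$-space on which
each ideal $(x,\xi^{\,\mathbf n_j})$ becomes an invertible sheaf $\OO(-D_j)$. The strict
transform of $\{x=x_j\}$ has the equation $x/\xi^{\,\mathbf n_j}=\epsilon_j$.
Near $\xi=0$ these surfaces are pairwise disjoint. Applying the toric vector field
$x\partial_x$ shows that they are smooth and transversal to all orbits.
So $T$ is a log resolution.

The form $\omega$ has simple poles along these surfaces. Therefore
$\LL_T=\OO(\lfloor D\rfloor)$, where $D$ is the sum of $-\theta\sum_{j\ge2}D_j$ and a real
combination of $\ddiv\xi_1$ and $\ddiv\xi_2$. This is a nef toric $\R$-divisor.
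Adding to it a small ample toric divisor with positive coefficients makes it rational
without changing $\lfloor D\rfloor$. Demazure vanishing for nef toric $\Q$-divisors
(\cite{CLS} Theorem 9.3.5) gives $H^i(T,\OO(\lfloor D\rfloor))=0$ for $i>0$.
\hfill$\qed$

\section{Duality}

We return to $\pi:Y\to B$. Put
\[
s=\sum(m_i-a_i)E_i\ ,\qquad Z=s+E=M-K_Y\ .
\]
Then $\OO(-Z)\cong\omega_Y(S)$. For an integral divisor $L$ supported on $E$ the sheaf
$\pi_*\OO(-L)$ is an ideal of finite colength. Define
\begin{align*}
h(L)&=\dim\OO/\pi_*\OO(-L)+\dim R^1\pi_*\OO(-L)-\dim R^2\pi_*\OO(-L)\ ,\\
\chi(L)&=-\tfrac12\,L|_S\cdot(L-Z)|_S\ .
\end{align*}
So $\chi$ is the Riemann--Roch function of the resolution $S\to X$.
The long exact cohomology sequence gives
\begin{equation}\label{step}
h(L+E_i)-h(L)=\chi(E_i,\OO(-L))\ .
\end{equation}
Let $p_g$ be the geometric genus of $X$. The following identity is an ambient
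counterpart of the inequality between analytic and topological weight functions in
lattice cohomology \cite{AN}.

\begin{lemma}\label{dual}
$\ h(L)+h(Z-L)=p_g+\chi(L)$.
\end{lemma}

{\bf Proof:}
Clearly $h(0)=0$. The sequence $0\to\omega_Y\to\omega_Y(S)\to\omega_S\to0$ and
Grauert--Riemenschneider vanishing give $h(Z)=\dim\omega_X/\pi_*\omega_S=p_g$.
This is the case $L=0$. By \eqref{step} and Serre duality on $E_i$,
\[
h(Z-L)-h(Z-L-E_i)=\chi(E_i,\omega_{E_i}(L+S))=\chi(E_i,\OO(-L-S))\ .
\]
So replacing $L$ by $L+E_i$ changes the left side of the lemma by
$\chi(E_i\cap S,\OO(-L))$. The right side changes by the same amount. \hfill$\qed$

\begin{proposition}\label{genus}
Suppose that $\alpha_1<0$ and that $f$ is a unit times a nested Weierstra{\ss} polynomial. Then
\[
2\pg\le(1-c)\Big(p_g+\int_0^1\chi(\lceil\theta s\rceil)\,d\theta\Big)\ .
\]
\end{proposition}

{\bf Proof:}
After a generic linear change of $(y,z)$ the plane $\{z=0\}$ is transversal to
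$X$ outside $0$, and we may suppose that $\pi$ resolves $z\cdot f$. The integral
does not depend on the resolution, see chapter 5.

Let $\theta\in(0,1)$ be irrational, $L=\lceil\theta s\rceil$, and $\omega=dx\,dy\,dz/f$.
Then $A_{E_i}=a_i-m_i$, $A_S=0$, and $Z-L=\lfloor(1-\theta)s\rfloor+E$. So for
small $\varepsilon>0$
\[
\OO(-L)=\LL_Y(\theta,0)\ ,\qquad \OO(-(Z-L))=\LL_Y(1-\theta,\varepsilon)\ .
\]
By Theorem \ref{van} both sheaves have $R^2\pi_*=0$.

Put $\nu(\theta)=c+(1-c)\theta$. We have
\[
\theta(m_i-a_i)-(\nu(\theta)m_i-a_i)=(1-\theta)(a_i-cm_i)\ge0\ ,
\]
and $\nu(\theta)$ is irrational. Hence $L\ge L_{\nu(\theta)}$, and in the same way
$Z-L\ge L_{\nu(1-\theta)}$. Together with the vanishing of $R^2\pi_*$ this yields
\[
h(L)+h(Z-L)\ge\dim\OO/\JJ(f^{\nu(\theta)})+\dim\OO/\JJ(f^{\nu(1-\theta)})\ .
\]
Integrate over $\theta$, and use Lemma \ref{dual} and \eqref{pgt}. \hfill$\qed$

\section{Resolution graphs}

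In this chapter $d\ge3$, so $\mu'\ge(d-1)^2\ge4$. Consider a resolution of $X$ on which
$\mm$ is invertible and whose exceptional curve $C=\sum C_i$ has simple normal
crossings. Indices now refer to the curves $C_i$. Define cycles $s$, $Z$, $U$ by
\[
\ddiv(\mathrm{Res}\ dx\,dy\,dz/f)=-Z=-s-C\ ,\qquad \mm\OO=\OO(-U)\ .
\]
On $S$ they are the restrictions of the divisors with the same names. Put
$n_i=-U\cdot C_i\ge0$. This is the number of branches of the strict transform of
$\{l=0\}$ which meet $C_i$, and $\sum n_iu_i=-U^2=d$. Let $C_i^\circ$ be $C_i$ minus
the other $C_j$. The adjunction formula reads $s\cdot C_i=e(C_i^\circ)$.

Fix $k\in\{0,1\}$ and put $w=s-kU$. If one blows up a point of $C$, the new coefficient
of $w$ is $w_i-1$ or $w_i+w_j$. So the new cycle $\lceil\theta w\rceil$ is the pull back of the old
one, possibly minus the new curve. Hence $\chi(\lceil\theta w\rceil)$ is independent of the resolution.

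\begin{lemma}\label{RR}
Suppose that the curves with $w_i=0$ are pairwise disjoint and satisfy $kn_i=0$. Then
\[
12\Big(p_g+\int_0^1\chi(\lceil\theta w\rceil)d\theta\Big)
=\mu+1+\eta(w)+k\Big(2d+s\cdot U+\sum_{w_i\ne0}\frac{n_i}{w_i}\Big)\ ,
\]
where
\[
\eta(w)=\sum_{w_i\ne0}\frac{e(C_i^\circ)}{w_i}
-\sum_{i<j,\ w_iw_j\ne0}\frac{\gcd(w_i,w_j)^2}{w_iw_j}\,C_i\cdot C_j
-\sum_{w_i=0}C_i^2\ .
\]
\end{lemma}

{\bf Proof:}
Put $C_0=\sum_{w_i=0}C_i$ and $((x))=x-\lfloor x\rfloor-\frac12$. For irrational $\theta$
\[
\lceil\theta w\rceil-\tfrac12Z=(\theta-\tfrac12)w-\sum_{w_i\ne0}((\theta w_i))C_i
-\tfrac12(kU+C_0)\ .
\]
We have $\chi(L)=\frac18Z^2-\frac12(L-\frac12Z)^2$ and Franel's integral
$\int_0^1((m\theta))((m'\theta))\,d\theta=\gcd(m,m')^2/(12mm')$. Using
$w\cdot C_i=e(C_i^\circ)+kn_i$ one obtains
\[
24\int_0^1\chi(\lceil\theta w\rceil)\,d\theta=3Z^2-s^2-\sum_iC_i^2+2\eta(w)
+2k\Big(2d+s\cdot U+\sum_{w_i\ne0}\frac{n_i}{w_i}\Big).
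\]
Now $s^2+\sum C_i^2=Z^2-2e(C)$, and Laufer's formula \cite{La} says
$\mu+1=12p_g+Z^2+e(C)$. \hfill$\qed$

\medskip
The number $-\eta(s)$ is a variant of Veys' stringy Euler number \cite{Ve}.

From now on the resolution is minimal with the properties above. A {\it leg} is a
maximal chain $D_1,\dots,D_N$ of rational curves with $U\cdot D_j=0$, such that
$D_N$ meets the rest of $C$ once and the others meet it twice. The curves
outside the legs form the {\it core}. By minimality $b_j:=-D_j^2\ge2$. Define
$r_{N+1}=0$, $r_N=1$, $r_{j-1}=b_jr_j-r_{j+1}$. Then $r=r_0\ge2$ is the {\it order} of the leg.
The coefficients of $U$ obey the same recursion. So if the leg is attached to
$C_i$, then $r$ divides $u_i$.

Let $w^{(j)}$ be the coefficient of $D_j$ in $w$, and put $w^{(0)}=w_i$,
$w^{(N+1)}=-1$. By adjunction these numbers also obey the recursion. Hence
\begin{equation}\label{wr}
r_jw^{(j+1)}-r_{j+1}w^{(j)}=-1\qquad(0\le j\le N)\ .
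\end{equation}
In particular consecutive $w^{(j)}$ are coprime. If $w_i\ne0$, the curves of the leg and
their intersection points contribute exactly $r/w_i$ to $\eta(w)$. Indeed, the sum telescopes, because
$-1/(w^{(j)}w^{(j+1)})=r_j/w^{(j)}-r_{j+1}/w^{(j+1)}$, and because
$b_j=r_{j-1}/w^{(j-1)}-r_{j+1}/w^{(j+1)}$ if $w^{(j)}=0$.

For a core curve $C_i$ of genus $g_i$ which meets the rest of the core in $v_i$ points, put
\begin{align*}
y_i&=2g_i-2+v_i+n_i\ ,& \sigma_i&=\textstyle\sum(1-1/r)\ ,\\
t_i&=u_i(y_i+\sigma_i)\ ,& \beta_i&=-y_i+\textstyle\sum(r-1)\ .
\end{align*}
The sums run over the legs at $C_i$. We have shown: if $w_i\ge0$ on the core and $w_i>0$
wherever a leg is attached, then
\begin{equation}\label{eta}
\eta(w)\le\sum_{\mathrm{core},\ w_i>0}\frac{\beta_i+n_i}{w_i}
-\sum_{\mathrm{core},\ w_i=0}C_i^2\ .
\end{equation}
A'Campo's formula for $l$ on $X$ and on $B$, together with \eqref{psi}, gives
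\begin{equation}\label{sums}
\sum t_i=\mu'-1\ ,\qquad \sum\frac{\beta_i}{u_i}=1-\sum_\rho\tau_\rho\ .
\end{equation}

Always $y_i\ge-1$. If $y_i=-1$ then $C_i$ carries at least two legs. For $v_i=1$ this
follows from the maximality of legs, and for $v_i=0$ from $t_i=\mu'-1>0$.
So $t_i\ge0$. Equality holds in two cases: $C_i$ is {\it plain} ($y_i=0$, no legs, $\beta_i=0$) or a
{\it fork} ($y_i=-1$, two legs of order $2$, $\beta_i=3$). If $t_i>0$, then
$y_i+\sigma_i\ge\frac16$, and even $y_i+\sigma_i\ge\frac12$ when $y_i\ge0$.
We write $x^\pm=\max(\pm x,0)$.

\begin{lemma}\label{graph}
a) Each core curve satisfies $s_i\ge(d-3)u_i$.

b) $\sum(\beta_i^++2\beta_i^-)/u_i\le2(\mu'-1)$ and $\sum\beta_i^+\le8(\mu'-1)$.
\end{lemma}

{\bf Proof:}
a) If $n_i>0$, then $C_i$ is a divisor on the normalization of the blowing up $X_1$ of $X$ at $0$.
The residue form is $l^{2-d}$ times a local generator of $\omega_{X_1}$. Such a generator
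has order $\le0$ along any divisor of the normalization. So
$s_i\ge(d-2)u_i-1\ge(d-3)u_i$.

Let $s^*$ be the rational cycle which agrees with $s$ on the core and is orthogonal to all
curves of the legs. By \eqref{wr} with $j=0$, a core curve satisfies
\begin{equation}\label{sstar}
s^*\cdot C_i=2-2g_i-v_i-\sigma_i=n_i-t_i/u_i\ .
\end{equation}
So $s^*-(d-3)U$ has intersection number $\le0$ with each curve with $n_i=0$,
and coefficient $\ge0$ on the other curves. As the intersection form is negative
definite, this cycle is effective.

b) Start at a fork and walk through plain curves. Since $\sum t_i>0$, one arrives
at a curve $C_j$ with $t_j>0$. The multiplicity $u$ of the fork is even, and
the relations $U\cdot C_i=0$ along the way show that it divides $u_j$.
Fix $C_j$ with $t_j>0$, let $J$ be the number of forks which lead to it, and drop the
index $j$. It suffices to show
\[
(\beta^++2\beta^-)/u+\tfrac32J\le2t\ ,\qquad \beta^++3J\le8t\ .
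\]
Some $n_i$ is positive, so $v+n\ge J+1$ and $y\ge J-1$. Also $\sum(r-1)\le u\sigma$, because $r\le u$.

If $y=-1$, then $J=0$, $2\le u\le6t$, and $0<\beta\le1+u\sigma=1+u+t$.
Both inequalities follow. If $y\ge0$, then $\beta^+\le u\sigma$ and $\beta^-\le y$.
This settles the case $J=0$. If $J\ge1$, use in addition $u\ge2$ and $J\le2(y+\sigma)\le t$.
\hfill$\qed$

\begin{lemma}\label{etabound}
Suppose $\alpha_1<0$. Then Lemma \ref{RR} applies to $w=s$, and
\[
\eta(s)\le\frac{2\mu'-2+d}{d-3}\quad\mbox{if }d\ge4\ ,\qquad
\eta(s)\le14\mu'-5\quad\mbox{if }d=3\ .
\]
\end{lemma}

{\bf Proof:}
For $d\ge4$ this follows from \eqref{wr}, \eqref{eta} and Lemma \ref{graph}.

Let $d=3$. By inversion of adjunction \cite{Ka}, $X$ is not log canonical. So some $s_i$ is
positive, and by \eqref{wr} this happens on the core. Let $C_i$ be a core curve
with $s_i=0$ which meets a core curve $C_{i'}$ with $s_{i'}>0$. Then \eqref{sstar} forces
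$g_i=0$, $v_i=1$, $\sigma_i=0$, and therefore $n_i\ge1$. The core is connected, so all
core curves with $s_i=0$ are of this kind. There are at most three of them, and
Lemma \ref{RR} and \eqref{eta} apply.

For such a curve $-C_i^2=(u_{i'}+n_i)/u_i$. This is at most $1+n_i$ unless $u_{i'}>u_i$.
In that case walk from $C_i$ through plain curves with $n=0$ until another curve $C_j$ is
reached. The curves passed have self-intersection $\le-2$, so $u$ increases and
$u_{i'}\le u_j$. If $t_j$ were $0$, this chain would be the whole core, and
$\mu'-1=t_i=u_i(n_i-1)\le2$, which is false. So $u_j\le6t_j$. If two or three walks end at $C_j$,
then $y_j\ge0$ and $u_j\le2t_j$. Altogether the last term of \eqref{eta} is at most
$6+6\sum t_j=6\mu'$. The first is at most $8(\mu'-1)+3$. \hfill$\qed$

\section{Multiplier ideals and Frobenius}

Let $g(x,y,u)$ be a polynomial such that $g(x,y,0)$ has an isolated singularity at $0$.
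We work in the local ring $\OO$ at $0$. The number $k_g=\dim\OO/(g,g_x,g_y)$ is finite,
and so is
\[
H_g(\kappa,\nu)=\dim\OO/\JJ(u^\kappa g^\nu)\qquad(0\le\kappa,\nu<1)\ .
\]
The function $H_g$ is nondecreasing in both variables. The proof below uses the description of
Frobenius roots of ideals by coordinates in a $p$-basis, as in \cite{BMS}.

\begin{proposition}\label{frob}
$\ \int_0^1H_g(\kappa,\nu)\,d\kappa\le\frac16\nu^3k_g$ for $0<\nu<1$.
\end{proposition}

{\bf Proof:}
There are only finitely many ideals $\JJ(u^\kappa g^\nu)$ in this range. Reduce
them, the polynomial $g$, and a log resolution of $ug$ to a finite field ${\mathbb F}$ of
large characteristic $p$. For a general reduction $k_g$ and the colengths are preserved, and the ideals
are still given by the same conditions on the resolution. Put
$k=\lceil\nu p\rceil<p$ and $R={\mathbb F}[[x,y,u]]$. Each $\phi\in R$ has a unique expansion
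\[
\phi=\sum_{0\le a,b,j<p}\phi_{abj}^{\,p}\,x^ay^bu^{p-1-j}\ .
\]
Let $I$ be the set of all $\phi$ with $\phi_{abj}\in\JJ(u^{j/p}g^\nu)$ for all $a,b,j$.
It is an ideal, because these multiplier ideals decrease with $j$ and contain $u\JJ(g^\nu)$.
It is stable under $\partial_x$ and $\partial_y$. Its colength is
$p^2\sum_{j<p}H_g(j/p,\nu)$.

We claim $g^k\in I$. The form $(g^k)_{abj}\,dx\,dy\,du$ is the image of
\[
\omega=g^ku^jx^{p-1-a}y^{p-1-b}\,dx\,dy\,du
\]
under the Cartier operator ${\mathcal C}$. Along each prime divisor $D$ of the resolution,
$1+\ord_D{\mathcal C}\omega\ge(1+\ord_D\omega)/p$. The right side exceeds
$\nu\ord_Dg+\frac jp\ord_Du$. This is the condition which defines the multiplier ideal.

So $I$ contains $\partial_x^a\partial_y^bg^k$. For $a+b=k-i$ this derivative is
congruent modulo $g^{i+1}$ to a nonzero constant times $g^ig_x^ag_y^b$, because $k<p$.
Hence $(I+g^iR)/(I+g^{i+1}R)$ is a quotient of $R/(gR+(g_x,g_y)^{k-i})$.
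As $g,g_x,g_y$ is a regular sequence, the latter has dimension $\binom{k-i+1}{2}k_g$.
Summing over $0\le i<k$ gives
\[
p^2\sum_{j<p}H_g(j/p,\nu)\le\binom{k+2}{3}k_g\ .
\]
Divide by $p^3$ and let $p\to\infty$. \hfill$\qed$

\section{Variance of the spectrum}

{\bf Proof of Theorem \ref{T2}:}
The second inequality in \eqref{asy} follows from Teissier's inequality
$\mu'^2\le(d-1)\mu$ \cite{Te}. The first one says $-24\gamma\le30\mu'/d$.

If $\alpha_1>0$, then $f$ is a simple singularity and $\gamma=0$. If $\alpha_1=0$, then
$-24\gamma\le\mu'/d$ by Lemmas \ref{gam} and \ref{polar}. Let $\alpha_1<0$ and $d\ge3$.
Example \ref{tri}, Proposition \ref{genus} and Lemma \ref{RR} give
\begin{equation}\label{sharp}
24\pg\le(1-c)(\mu+1+\eta(s))\ .
\end{equation}
With Lemmas \ref{gam} and \ref{polar} this becomes
\[
-24\gamma\le(1-c)(1+\eta(s))+\mu'/d\ .
\]
Now use $0<1-c\le(d-1)/d$, $\mu'\ge(d-1)^2$, and Lemma \ref{etabound}. The right side is at most
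$10\mu'/d$ for $d\ge4$ and at most $29\mu'/d$ for $d=3$.

Next let $b(y,z)$ be a curve singularity of multiplicity at least $3$, and $f=x^k+b$ with $k\ge3$.
By the Thom--Sebastiani property (\cite{He} Lemma 7.3) the left side of \eqref{asy} is the
same for $f$ and for $b$. Since $\mu(f)\to\infty$ for $k\to\infty$, the curve $b$ satisfies \eqref{conj}.
Curves of multiplicity $2$ are quasihomogeneous. So \eqref{conj} holds for all curves.
It then holds for all $f$ with $d=2$, as these have the form $x^2+b(y,z)$.
\hfill$\qed$

\bigskip
{\bf Proof of Theorem \ref{T1}:}
Both hypotheses imply $\lambda\ge4/d$ and $d\ge4$. We compare $f$ with a homogeneous isolated
singularity of degree $d$. Its invariants get the index ``hom''. We have
$\gamma_{\rm hom}=0$ and $\mu'=\mu'_{\rm hom}=(d-1)^2$.

Let $Y_1\to B$ be the blowing up of $0$, with exceptional plane $E_0$ and strict
transform $X_1$ of $X$. Choose $Y$ such that $\varphi:Y\to Y_1$ is an isomorphism
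outside the singular points $P$ of $\Gamma=X_1\cap E_0$. At such a point there are
coordinates $x,y,u$ with $u=l$ and $f=u^dg$. Let $\mu_P$ be the Milnor number of
$\Gamma$ at $P$. By the L\^e--Greuel formula $k_P:=k_g=\mu(g)+\mu_P\ge\mu_P$.
Melle-Hern\'andez' formula \cite{Me} says
\[
\mu=(d-1)^3+K\ ,\qquad K:=\sum_Pk_P\ .
\]
By inversion of adjunction $(Y_1,E_0+\lambda X_1)$ is log canonical. This means
\begin{equation}\label{lc}
a_i-3u_i\ge\lambda(m_i-du_i)\qquad\mbox{for all }E_i\ .
\end{equation}
In particular $c=3/d$, and $H_g(\kappa,\nu)=0$ for $\nu<\lambda$.

Let $L$ be a divisor on $E$ with coefficient $l_0$ along $E_0$. Define $h^\varphi(L)$ like
$h$, but with the direct images of $\OO(-L+l_0U)$ under $\varphi$.
The sheaf $\OO(U)$ is trivial near the fibers $\varphi^{-1}(P)$. So \eqref{step} gives
\begin{equation}\label{loc}
h(L)=h(l_0U)+h^\varphi(L)\ ,
\end{equation}
and $h(l_0U)$ does not depend on $f$. Furthermore
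$h^\varphi(L_\nu)=\sum_PH_g(\nu d-\lfloor\nu d\rfloor,\nu)$. Put
\[
\delta=\pg-\widetilde p_{g,\rm hom}=\int_\lambda^1h^\varphi(L_\nu)\,d\nu\ .
\]
Both generic plane sections are ordinary $d$-fold points, so $\Lambda'=\Lambda'_{\rm hom}$.
In the homogeneous case only $\rho=1/d$ occurs, with $\tau_\rho=\mu'$.
Lemma \ref{gam} and \eqref{LL} therefore give
\begin{equation}\label{main}
24\gamma\ge\Big(1-\frac3d\Big)K-24\delta+\frac1d\Big(\mu'-\sum_\rho\tau_\rho^+\Big)\ .
\end{equation}
The last term is nonnegative by Lemma \ref{polar}.

\medskip
{\it Case b).} Put $n=\lfloor\lambda d\rfloor$. Apply Proposition \ref{frob} on each
interval $\frac{j-1}d\le\nu<\frac jd$, using the monotonicity of $H_g$ in $\nu$. This gives
\[
24\delta\le\frac{4K}{d^4}\sum_{j=n+1}^dj^3
=K\cdot\frac{d^2(d+1)^2-n^2(n+1)^2}{d^4}\ .
\]
So $24\gamma\ge K\,\big(n^2(n+1)^2-5d^3-d^2\big)/d^4$. Since $\lambda d\ge7$ and $d\ge7$,
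\[
n^2(n+1)^2>(\lambda d-1)^2(\lambda d)^2\ge\tfrac{36}{49}(\lambda d)^4
\ge\tfrac{36}{7}d^3\ge5d^3+d^2\ .
\]
Thus $\gamma\ge0$, and $\gamma>0$ if $K>0$, that is, if $\Gamma$ is singular.

\medskip
{\it Case a).} If $d=4$, then $\lambda=1$ and $\delta=0$, and \eqref{main} suffices.
Let $D=d-4\ge1$ and $w=s-U$. For irrational $\theta\in(0,1)$ put
$L=\lceil\theta w\rceil$ and $\nu(\theta)=(4+D\theta)/d$. By \eqref{lc},
\[
\theta(m_i-a_i-u_i)+u_i-(\nu(\theta)m_i-a_i)
=(1-\theta)\Big(a_i+u_i-\frac4dm_i\Big)\ge0\ ,
\]
with equality for $E_0$. Hence $L+U\ge L_{\nu(\theta)}$ and $Z-L\ge L_{\nu(1-\theta)}$.
In both inequalities the coefficients of $E_0$ agree.

At each $P$ we may suppose that $g$ is a unit times a Weierstra{\ss} polynomial in $x$ of
degree at most $3$. Apply Theorem \ref{van} to $dx\,dy\,du/g$, with $u$ in the role of $z$.
Near $\varphi^{-1}(P)$,
\[
\OO(-L)=\LL_Y\big(\theta,(d-3)\theta\big)\ ,\qquad
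\OO(-(Z-L))\cong\LL_Y\big(1-\theta,(d-3)(1-\theta)+\varepsilon\big)\ .
\]
So both sheaves have $R^2\varphi_*=0$. It follows that
\[
h^\varphi(L)+h^\varphi(Z-L)\ge h^\varphi(L_{\nu(\theta)})+h^\varphi(L_{\nu(1-\theta)})\ .
\]
By \eqref{loc} and Lemma \ref{dual}, the left side is $p_g+\chi(L)$ minus the same
expression for the homogeneous singularity.

Now pass to the resolution graph. By Lemma \ref{graph} a), $w_i\ge Du_i>0$ on the core.
The curves with $n_i>0$ are the strict transforms of the components of $\Gamma$.
They have $u_i=1$, $s_i=d-3$, no legs, and $\beta_i=-t_i$. So Lemma \ref{RR} applies with $k=1$,
and its last term depends only on $d$. Since $D\eta_{\rm hom}=-d(d-3)$, integration over
$\theta$ gives
\begin{equation}\label{delta}
24\delta\le\frac1d\big(DK+D\eta(w)+d(d-3)\big)\ .
\end{equation}
Let $T$ be the sum of the $t_i$ over the curves with $n_i>0$. Then
\[
T=d-e(\Gamma-\mathrm{Sing}\,\Gamma)=d(d-2)-\sum_P(\mu_P-1)\ .
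\]
Put $B^\pm=\sum\beta_i^\pm/u_i$. From \eqref{eta} we get $D\eta(w)\le d-T+B^+$.

Lemma \ref{polar} gives $\sum\tau_\rho^++2\sum\tau_\rho^-\le\mu'$, and
\eqref{sums} gives $\sum\tau_\rho^+-\sum\tau_\rho^-=1-B^++B^-$. With Lemma \ref{graph} b) we obtain
\[
B^++\sum_\rho\tau_\rho^+\le\tfrac13\big(\mu'+2+B^++2B^-\big)\le\mu'\ .
\]
Inserting all this into \eqref{delta} and \eqref{main} yields
\[
24\gamma\ge\frac1d\big(K+T-d(d-2)\big)=\frac1d\sum_P(k_P-\mu_P+1)\ .
\]
Each singular point of $\Gamma$ contributes at least $1/d$. \hfill$\qed$

\begin{remarks}\label{rem}
a) The bound \eqref{sharp} for the spectral genus is attained. For $x^2+y^3+z^7$ one has
$\pg=1-c=\frac1{42}$, $\mu=12$, and $\eta(s)=11$. For $x^d+y^d+z^d$ with $d\ge4$ one has
$\eta(s)=-d$, and both sides equal $(d-1)(d-2)(d-3)$.

\smallskip
b) In five or more variables the excess $V-(\alpha_\mu-\alpha_1)/12$ need not tend to $0$ for
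$\mu\to\infty$. If $F$ is the counterexample of \cite{BKL1} and $v$ is a new variable, then
$F+v^k$ has the same positive excess for all $k\ge2$.

\smallskip
c) The shape of $f$ in Theorem \ref{T2} and the bound $3$ in Theorem \ref{T1} a) are used only
for Theorem \ref{van}. That theorem does not hold for arbitrary $P$. Let $f=q^2+r$ with
generic forms $q$ and $r$ of degrees $4$ and $10$. Blowing up $0$ and then the quartic curve
$Q=\{q=0\}\subset E_0$ gives a log resolution of $f$ with $s=5E_0+6E_1$. For
$\frac16<\theta<\frac15$ one finds
\[
R^2\pi_*\OO(-\lceil\theta s\rceil)\cong H^1(Q,\OO(1))\ne0\ .
\]
An estimate like \eqref{asy} for all surface singularities would follow if the inequality of
Proposition \ref{genus} held without the assumption that $f$ is nested. We do not know whether it does.
\end{remarks}

\end{document}
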